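\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The resistivity of a weakly scattering liquid metal.\\ A controlled fourth--order approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the Kubo--Greenwood resistivity of a correlated liquid through fourth order in the strength $\lambda$ of the pseudopotential, and prove that the remainder is $O(\lambda^{5-\epsilon})$. The liquid is assumed isotropic, with rapidly decaying correlations. The energy resolution may be finer than the scattering rate by a small power of $\lambda$. All coefficients are explicit integrals of the two--, three-- and four--point correlation functions. The self--consistent second--order Renormalized Propagator Expansion (RPE) omits a triplet term of relative order $\lambda$, and quadruplet and interference terms of relative order $\lambda^2$. Error bounds for the density of states and the thermopower are also obtained.
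\end{abstract}

\section{INTRODUCTION}

Ziman's formula \cite{Z} gives the resistivity of a simple liquid metal in terms of the screened pseudopotential $w(q)$ and the structure factor $S(q)$. Geertsma, Gonzalez and Gonzalez \cite{GGG} refined it for the alkalis by solving the second--order RPE with a vertex that obeys the Generalized Optical Theorem (GOT). Their resistivities lie close to the Ziman values. They took this as evidence that the transport theory is adequate, and ascribed the disagreement with experiment to the pseudopotential. To test such a conclusion one must know how far the RPE is from the exact conductivity of the same Hamiltonian.

Earlier work on this question is of two kinds. The first is formal perturbation theory. Kohn and Luttinger \cite{KL} expanded the transport equation for random impurities, and corrections to Ziman's formula involving higher ionic correlations were studied in \cite{old}. For uncorrelated point scatterers the first corrections in $1/k_F\ell$, where $\ell$ is the mean free path, are known from diagrams \cite{KB}. These calculations do not bound the omitted terms. A numerical treatment beyond the Born approximation is given in \cite{Zhang}.

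The second kind is rigorous. The Boltzmann equation and diffusion were derived at weak coupling in \cite{EY,BDH}. For independent lattice potentials, recent preprints report absolutely continuous spectrum \cite{OAI}, delocalization \cite{YY} and a finite limiting conductivity \cite{Gao}. They reach much finer energy resolutions than we do. To our knowledge, however, no rigorous work identifies the three--dimensional conductivity beyond its leading Boltzmann term.

Here we determine the next two orders for a correlated, non--Gaussian liquid, with a proved remainder. We show that the exact Green function and current satisfy a fourth--order extension of the RPE, which still obeys the GOT, and we then solve these equations.

From Black, Drogin and Hern\'andez \cite{BDH} we take the use of a matrix Khintchine inequality for an initial resolvent bound, and the control of fluctuations by fourth moments. A related bootstrap for fourth moments appears in \cite{OAI,YY}. We also use cumulant expansions for correlated variables \cite{EKS}, triangular matrices of Keldysh type \cite{Kel}, and a force balance in the spirit of \cite{GW}. The ingredient that gives access to the fourth order is the fluctuation estimate of Lemma 2.

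\section{THEORY}

We set $\hbar=2m=e^2=1$. An electron moves in $\mathbb R^3$ among static ions, with
\[
H=p^2+\lambda V,\qquad V(x)=\sum_i w(|x-R_i|)-\text{const}.
\]
In an alloy $w$ depends on the species. The distribution of the ions is held fixed as $\lambda$ varies. The configuration average is $\E$, and a tilde denotes a fluctuation, $\tilde\Phi=\Phi-\E\Phi$. We use only the following properties of $V$.

\begin{itemize}
\item[(H1)] $V$ is $C^1$, $|V|,|\nabla V|\le C_0$ and $\E V=0$. Its law is invariant under translations, rotations and reflections.
\item[(H2)] Let $|\Phi|,|\Psi|\le1$. Suppose that $\Phi$ depends on $V$ in a ball of radius $r\ge1$, and $\Psi$ on $V$ outside the concentric ball of radius $r+l$. Then $|{\rm Cov}(\Phi,\Psi)|\le C_nr^3l^{-n}$ for every $n$.
\item[(H3)] There are cubes $\Lambda_b$ of a fixed side $\ge1$, centred at $b\in\mathbb Z^3$, such that
\[
{\rm Var}\,\Phi\le C\sum_b\E(\osc_b\Phi)^2
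\]
for bounded functionals $\Phi(V)$ that are continuous under bounded pointwise convergence. Here $\osc_b\Phi=\sup|\Phi(V+U)-\Phi(V)|$, over $U$ supported in $\Lambda_b$ with $|U|\le C_0$.
\end{itemize}

An example is the hard--sphere fluid at sufficiently low activity, with $w$ smooth and of finite range. Its birth--death dynamics has a spectral gap \cite{KKO}. This means that ${\rm Var}\,\Phi\le C\,\E\sum_i|\Phi(\text{ion $i$ removed})-\Phi|^2$, which gives (H3) because a unit cube holds a bounded number of ions. Moreover, the influence of a boundary condition on a region is at most a constant times its volume times a factor exponentially small in the distance \cite{Gob}. This gives (H2).

We identify a translation--invariant operator $u$ with its symbol $u(k)$ and its kernel $u(x)$, and write $\av u=\int u(k)\,d^3k/(2\pi)^3$. Products without arguments are operator products, and $\re$ and $\im$ act on symbols. For $z=E+i\eta$ let
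\[
R=(z-H)^{-1},\qquad A=\eta RR^*,\qquad G=\E R,\qquad a=\E A=-\im G .
\]
The density of states per spin and the Kubo--Greenwood conductivity, at resolution $\eta$, are
\begin{equation}
n_\eta(E)=\frac{\av a}{\pi},\qquad
\sigma_\eta(E)=\frac4\pi\av{k_1P},\qquad P=2\,\E[Ap_1A].
\end{equation}
The function $(1+k^2)P$ is integrable, because $(1+p^2)A$ and $p_1A$ have finite Hilbert--Schmidt norms per unit volume.

Put $X=Rp_1R^*$ and $K=\E X$. By isotropy $K(k)$ is $k_1$ times a real radial function. We treat $R$ and $X$ together through
\[
\bR=(\mathbf z-H)^{-1}=\begin{pmatrix}R&\lambda^2X\\0&R^*\end{pmatrix},\qquad
\mathbf z=\begin{pmatrix}z&-\lambda^2p_1\\0&\bar z\end{pmatrix},\qquad \bG=\E\bR .
\]
With $V_i=V(x_i)$, define
\begin{gather*}
W_2=\E V_1V_2=W(x_1-x_2),\qquad W_3=\E V_1V_2V_3,\\
W_4=C_4(x_1,\dots,x_4)+W(x_1-x_3)W(x_2-x_4),
\end{gather*}
where $C_4$ is the fourth cumulant. For a pure metal of density $\rho$, the Fourier transform of $W$ is $\rho w^2(q)S(q)$. The fourth--order scheme is
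\begin{gather}
\Big(\mathbf z-k^2-\sum_{n=2}^4\lambda^n\bS_n\Big)\bG\simeq1,\label{scheme}\\
\bS_n(x_1-x_n)=\int W_n\,\bG(x_1-x_2)\cdots\bG(x_{n-1}-x_n)\,dx_2\cdots dx_{n-1}.\nonumber
\end{gather}
We write $\Sigma_n$ for the $11$ entry of $\bS_n$. Keeping only $n=2$ gives the self--energy and vertex equations of \cite{GGG}. The $12$ entry of $\bS_n$ is linear in $\bG_{12}$, and this linear map is the vertex. If $\bG_{12}$ is replaced by $G-\bar G$, that entry telescopes to $\Sigma_n-\bar\Sigma_n$. Thus the GOT holds at each order.

The coefficients of the expansion involve only free propagators. Let $k_0=\sqrt E$, $r=|x|$, and
\begin{gather*}
g=(E+i0-k^2)^{-1},\qquad g(x)=-\frac{e^{ik_0r}}{4\pi r},\qquad (g^2)(x)=\frac{ie^{ik_0r}}{8\pi k_0},\\
a_0=-\im g,\qquad h=\re g^2,\qquad N_0=\av{k_1^2a_0}=\frac{k_0^3}{12\pi},\qquad
\bg=\begin{pmatrix}g&k_1a_0\\0&\bar g\end{pmatrix}.
\end{gather*}
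Let $\partial$ be the derivative along the first spatial axis. On $W_n$ it acts on the argument $x_1$. The direct terms are
\begin{equation}
\Gamma_n=\frac1{2N_0}\int\partial W_n\,\big[\bg(x_1-x_2)\cdots\bg(x_{n-1}-x_n)\,\bg(x_n-x_1)\big]_{12}\,dx_2\cdots dx_n .\label{Gn}
\end{equation}
These integrals converge absolutely. Indeed the cumulants decay faster than any power by (H2), and in the last term of $W_4$ two pairs of points at distance $r$ are joined by four factors of order $1/r$.

For the renormalization terms, define $s$ and $\gamma$ by the kernels
\[
s(x)=W(x)g(x),\qquad (k_1\gamma)(x)=-i\,\partial W(x)\,a_0(x),
\]
and put
\begin{gather}
a_2=-\im(sg^2),\qquad f=a_2-\gamma h,\qquad \alpha=\av{k_1^2f}/N_0,\nonumber\\
\beta(u,v)=\frac1{N_0}\int\partial W(x)\,u(x)\,\partial v(x)\,dx,\nonumber\\
\Gamma_s=\beta(a_2,a_0)+\beta(a_0,f)-2\alpha\Gamma_2,\qquad Z=\beta(h,a_0)-\alpha .\label{Gs}
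\end{gather}
The symbols $s$ and $k_1\gamma$ are smooth and square integrable. Hence $k^2a_2$ and $k^2f$ are sums of a compactly supported distribution and an integrable function, and all these quantities are finite.

\begin{theorem}
There is an absolute constant $c$ with the following property. Assume (H1)--(H3), fix $0<\kappa<1/c$ and a compact interval $I\subset(0,\infty)$, and let $n_0=k_0^3/3\pi^2$. As $\lambda\downarrow0$, uniformly for $E\in I$ and $\lambda^{2+\kappa}\le\eta\le\lambda^2$,
\begin{equation}
\frac{n_0}{\sigma_\eta(E)}=\eta(1+\lambda^2Z)+\lambda^2\Gamma_2+\lambda^3\Gamma_3+\lambda^4(\Gamma_4+\Gamma_s)+O(\lambda^{5-c\kappa}),\label{main}
\end{equation}
\begin{equation}
n_\eta(E)=\frac{k_0}{4\pi^2}+\frac{\lambda^2}{8\pi^2k_0}\int_0^\infty rW(r)\cos(2k_0r)\,dr+O(\lambda^{3-c\kappa}).\label{dos}
\end{equation}
\end{theorem}

\section{ANALYTICAL DETAILS}

This section proves the theorem. We write $u\prec v$, or $u=O(v)$, if $|u|\le C\lambda^{-c\kappa}v$. The absolute constant $c$ increases finitely many times, and $\kappa$ is taken correspondingly small. Logarithms of $\lambda$ are $\prec1$.

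A \emph{crude bound} is a bound by an absolute power of $1/\lambda$, valid for all potentials bounded by a fixed constant. We fix an exponent $N$ much larger than all these powers. Events of probability $\lambda^N$ can then be ignored in averages of crudely bounded quantities.

Put $\omega(x)=1+|x|$ and
\[
\delta=\lambda^{2-\kappa},\qquad D=|p^2-E+i\delta|^{1/2},\qquad F=(p^2+1)^{-1},\qquad Q=F^{1/2}D^{-1}.
\]
Then $\av{Q^2}\le C|\log\lambda|$, $\av{D^{-4}}\le C/\delta$ and $\av{D^{-6}}\le C/\delta^2$. The spherical Bessel functions satisfy $|j_0(t)|,|j_1(t)|\le C/(1+t)$. Therefore, if $u(k)$ is radial or is $k_1$ times a radial function,
\begin{equation}
u(k)\prec Q^2(k)\quad\Longrightarrow\quad u(x)\prec1/\omega(x).\label{bessel}
\end{equation}

\subsection{A bound on the resolvent}

\begin{lemma}
We have
\[
\bR=\bF+Q\bB Q,\qquad \bF=\begin{pmatrix}-F&\lambda^2p_1F^2\\0&-F\end{pmatrix},
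\]
where $\bB$ and its commutators with the coordinates obey crude bounds. On a ``good event'' of probability at least $1-\lambda^N$, we can write $\bB=\bB_1+\bB_2$ with $\|\bB_1\|\prec1$ and $\|\bB_2\,\omega^{-1}\|\le\lambda^N$.
\end{lemma}

\begin{proof}
Let $\Omega=z+1-\lambda V$. Two resolvent identities give $R=-F+QBQ$, with
\begin{equation}
B=DF^{1/2}(\Omega R\Omega-\Omega)F^{1/2}D .\label{B}
\end{equation}
The diagonal entries of $\bB$ are $B$ and $B^*$, and
\[
\bB_{12}=\lambda^2(Bp_1Q^2B^*-Fp_1B^*-Bp_1F).
\]
The crude bounds follow from these formulas and $[x_j,R]=2iRp_jR$.

Let $V_L$ be the restriction of $V$ to $|x|\le L$, where $L$ is a large power of $1/\lambda$. The good event is
\begin{equation}
\lambda\|D^{-1}V_LD^{-1}\|\le1/2.\label{good}
\end{equation}
To estimate its probability, tile space by cubes of side $l=\lambda^{-\kappa/4}$, with indicators $1_j$. Split the cubes into eight classes by the parities of their coordinates. For one class let $S=\sum_jS_j$, with $S_j=D^{-1}1_jV_LD^{-1}$.

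The quantity $\tr S^{2n}$ is the integral of $V(x_1)\cdots V(x_{2n})$ against a deterministic function of $L^1$ norm at most $(CL^3/\delta)^n$. By (H2) the average of this product factorizes over the cubes, up to an error smaller than any power of $\lambda$. We may thus treat the centred operators $S_j$ as independent. After symmetrization with random signs $\varepsilon_j$, we apply the noncommutative Khintchine inequality \cite{LP},
\[
\E_\varepsilon\tr\Big(\sum\varepsilon_jS_j\Big)^{2n}\le C_n\tr\Big(\sum S_j^2\Big)^n .
\]
Since $D^{-2}\le C(1+Q^2)$, we have $\|1_jD^{-2}1_j\|\le Cl^3|\log\lambda|$. Hence
\[
\sum S_j^2\le Cl^3|\log\lambda|\;D^{-1}1_{|x|\le L}D^{-1}.
\]
The operator $D^{-1}1_{|x|\le L}D^{-1}$ has norm at most $1/\delta$ and squared Hilbert--Schmidt norm at most $CL^3/\delta$. So $\E\tr(\lambda S)^{2n}\le C_nL^3(\lambda^{\kappa/4}|\log\lambda|)^n$. Markov's inequality with large $n$ gives the required probability.

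Let $R_L$ and $R'$ be the resolvents for $V_L$ at $z$ and at $z'=E+i\delta$. By (\ref{good}) and a Neumann series, $\|DR'D\|\le2$. The identity
\[
R_L=R'+(z'-z)R'^2+(z'-z)^2R'R_LR'
\]
then gives $\|DR_LD\|\le C\delta/\eta\prec1$. It follows that $\|DR_L\|,\|R_LD\|\prec\lambda^{-1}$ and $\|R_L\|\prec\lambda^{-2}$. Let $\bB_1$ be the operator $\bB$ for $V_L$. By (\ref{B}) and $\|p_1Q^2\|\le C/\delta$, we have $\|\bB_1\|\prec1$. Finally,
\[
\bB_2\,\omega^{-1}=\lambda\,(Q^{-1}\bR)\,\big((V-V_L)\omega^{-1}\big)\,(\omega\bR_LQ^{-1}\omega^{-1}).
\]
The middle factor is at most $C/L$. The outer factors obey crude bounds, the last one by commuting the coordinates through it. A large enough $L$ completes the proof.
\end{proof}

Call a multiplier $T$ \emph{admissible} if $T=1$, or if $T$ is radial, $T(k)\prec(1+k^2)^{-1}$ and $\nabla T$ obeys a crude bound. We record three consequences of Lemma 1.

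(a) The symbol $\E\bB(k)$ has a crudely bounded Lipschitz constant. Testing it on wave packets of spatial width $\lambda^{-N/2}$ gives $\E\bB(k)\prec1$. With (\ref{bessel}),
\begin{equation}
(\bG-\bF)(k)\prec Q^2(k),\qquad(\bG T)(x)\prec1/|x|.\label{mean}
\end{equation}

(b) Let $q_y=Q(\cdot-y)$, so that $\|q_y\|_2\prec1$. The random part of $(\bR T)(x,y)$ is the continuous kernel $(q_x,\bB Tq_y)$. On the good event, for all $x$ and for $|y|\le\lambda^{-N/2}$,
\begin{equation}
(\bR T)(x,y)\prec1+|x-y|^{-1},\qquad\|(\bR T)(\cdot,y)\|_2\prec\lambda^{-1}.\label{ker}
\end{equation}
Also $\|\omega\,(\bR T)(\cdot,0)\|_2$ obeys a crude bound. By stationarity the good event may be centred at any point.

(c) Let $U$ be bounded, and let $\chi$ be the indicator of its support. Then
\begin{equation}
\bR[V+U]=\bR+\bR\chi\,\mathbf t\,\chi\bR,\qquad \mathbf t=\lambda U+\lambda^2U\bR[V+U]U,\label{tm}
\end{equation}
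and $\mathbf t$ obeys a crude bound. Suppose the support has diameter at most $C\lambda^{-\kappa}$ and lies in $|x|\le\lambda^{-N/2}$. On the good event $\|\chi\bR\chi\|\prec1$, so a Neumann series gives $\|\mathbf t-\lambda U\|\prec\lambda^2$. The pointwise bound in (\ref{ker}) then also holds for $V+U$.

\subsection{Fluctuations}

The Born series cannot be summed in norm at our values of $\eta$. Nevertheless, the fluctuation of each matrix element is given by a single scattering.

\begin{lemma}
For admissible $T$, uniformly in $x$ and $y$,
\[
\E\big|(\tilde\bR T-\lambda\bG V\bG T)(x,y)\big|^2\prec\lambda^4,\qquad
\E\big|(\bG V\bG T)(x,y)\big|^2\prec1 .
\]
\end{lemma}

\begin{proof}
Take $y=0$ and $\psi=(\bR T)(\cdot,0)$. Let $\chi_b$ be the indicator of $\Lambda_b$. To a function $u$ we associate the sequence $u_b=\|\chi_bu\|_2$. For nonnegative sequences define
\[
[t]^4=\sum_{b,b'}\nu_{b-b'}\,t_b^2\,t_{b'}^2,\qquad \nu_b=\delta_{b0}+\|\chi_bQ^2\chi_0\|_{HS}^2 .
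\]
The kernel $\nu$ is nonnegative and positive definite, so $[t]^2$ is a monotone norm of the sequence $t^2$. We have $\nu_b\prec\omega(b)^{-2}$ and $\sum\nu_b\prec\lambda^{-2}$. Hence, for any $\varrho\ge1$,
\begin{equation}
[t]^4\prec\lambda^{-2}\|t\|_4^4,\qquad [t]^4\prec\varrho\|t\|_4^4+\varrho^{-2}\|t\|_2^4 .\label{norm}
\end{equation}
The second bound comes from splitting the sum at $|b-b'|=\varrho$.

The sequence $t_b=1/\omega(b-x)$ has $[t]\prec1$. Indeed the part $|b-x|\le\lambda^{-2}$ gives a logarithm, and the first bound in (\ref{norm}) covers the rest. By (\ref{mean}), $[\E\psi]\prec1$.

Now put
\[
v_b=\sum_{b'}\int_{\Lambda_b}(\osc_{b'}\psi(x'))^2\,dx'.
\]
By (H3), $\E\tilde\psi_b^2\le C\E v_b$. Since $\sum_{b'}(\osc_{b'}\tilde\psi_b)^2\le v_b$, (H3) also gives ${\rm Var}(\tilde\psi_b^2)\le C\E(\tilde\psi_b^2v_b+v_b^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}
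\E\tilde\psi_b^4\le C\,\E v_b^2 .\label{four}
\end{equation}

On the good event, (\ref{tm}) gives $v_b\prec\lambda^2\sum_{b'}\|\chi_b\bR\chi_{b'}\|_{HS}^2\psi_{b'}^2$. We have dropped the cubes $b'$ beyond distance $\lambda^{-N/2}$. Their contribution to $\sum_bv_b$ is negligible, by the crude bound on $\|\omega\psi\|_2$.

Write $\hat t=(\sum t_b^2\chi_b)^{1/2}$. Then $\sum t_b^2v_b\prec\lambda^2\|\hat t\,\bR\,\hat\psi\|_{HS}^2$, and we insert Lemma 1. The kernel of $\bF$ is square integrable and decays exponentially, so $\|\hat t\,\bF\hat\psi\|_{HS}\le C\|t\|_4\|(\psi_b)\|_4$. The Schatten 4--norm of $\hat tQ$ is at most $[t]$, so H\"older's inequality gives $\|\hat tQ\bB_1Q\hat\psi\|_{HS}\prec[t][\psi]$. The term with $\bB_2$ is at most $[t]\lambda^N\|\omega Q\hat\psi\|_{HS}\le[t]$. Therefore, on the good event and for every $t$,
\begin{equation}
\sum_bt_b^2v_b\prec\lambda^2[t]^2\big(1+[\tilde\psi]^2\big).\label{key}
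\end{equation}

Choosing $t^2=v$ and using (\ref{norm}) gives $\sum v_b^2\prec\lambda^2(1+[\tilde\psi]^4)$. Combining this with (\ref{four}), (\ref{norm}) and (\ref{ker}), we obtain
\[
\E[\tilde\psi]^4\prec\varrho\lambda^2\big(1+\E[\tilde\psi]^4\big)+\varrho^{-2}\lambda^{-4}.
\]
The left side is finite. Take $\varrho=\lambda^{-2+c'\kappa}$, with $c'$ larger than the constant $c$ in this inequality. The term $\E[\tilde\psi]^4$ on the right is then absorbed, and $\E[\tilde\psi]^4\prec1$. Returning to (\ref{four}) and (\ref{key}),
\begin{equation}
\E\sum_b\tilde\psi_b^4\prec\lambda^2,\qquad \E\sum_b\omega(b-x)^{-2}\,\tilde\psi_b^2\prec\lambda^2\quad\text{for all }x.\label{sharp}
\end{equation}
The row $\phi=\bR(x,\cdot)$ obeys the same bounds, because $\bR^*$ is $\bR$ with the matrix labels $1$ and $2$ exchanged.

Finally, let $\Phi=(\bR T-\lambda\bG V\bG T)(x,0)$. By (\ref{tm}), up to negligible terms,
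\[
\osc_b\Phi\prec\lambda\big(\tilde\phi_b\tilde\psi_b+(\E\phi)_b\tilde\psi_b+\tilde\phi_b(\E\psi)_b\big)+\lambda^2\phi_b\psi_b .
\]
By (\ref{mean}), $\sum(\E\phi)_b^2(\E\psi)_b^2\prec1$, and (H3) gives the second claim. Together with (\ref{sharp}), the same bound gives $\E\sum_b(\osc_b\Phi)^2\prec\lambda^4$, and (H3) gives the first claim.
\end{proof}

\subsection{The fourth--order equation}

The exact averaged equation is $(\mathbf z-k^2)\bG=1+\lambda\E[V\bR]$. The next lemma is therefore the precise form of (\ref{scheme}).

\begin{lemma}
For admissible $T$, uniformly in $x$ and $x'$,
\[
\lambda\,\E\big[V(x)(\tilde\bR T)(x,x')\big]=\sum_{n=2}^4\lambda^n(\bS_n\bG T)(x-x')+O(\lambda^5),
\]
and each kernel $\bS_n\bG T$ is $\prec1$. The same holds with $V(x)$ replaced by $\partial V(x)$ and $W_n$ by $\partial W_n$.
\end{lemma}

\begin{proof}
Let $\xi$ be $V(x)$ or $\partial V(x)$, and let $\Phi(V)=((\bR-\bF)T)(x,x')$. Write $V=V_{\rm in}+V_{\rm out}$, where $V_{\rm in}$ is the part within distance $l=\lambda^{-\kappa}$ of $x$. Expand $\Phi$ about $V_{\rm out}$ through third order in $V_{\rm in}$. The $j$th Taylor coefficient is the symmetrization of
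\[
\Psi_j=\lambda^j\,\bR(x,y_1)\bR(y_1,y_2)\cdots(\bR T)(y_j,x'),
\]
evaluated at $V_{\rm out}$. By (b) and (c), on the good events centred at $x$ and $x'$, the remainder is $O(\lambda^4)$.

To each term apply the moment--cumulant identity
\[
\E\Big[\xi\prod_iU_i\Big]=\sum_J{\rm cum}\big(\xi,(U_i)_{i\in J}\big)\,\E\prod_{i\notin J}U_i ,
\]
where the $U_i$ are $V(y_1),\dots,V(y_j)$ and $\Psi_j(V_{\rm out})$. There are at most three points $y_i$. Hence the ball of radius $l$ contains a concentric shell of width $l/5$ that is free of them. This shell separates $\xi$ from $\Psi_j(V_{\rm out})$. By (H2), every cumulant containing $\Psi_j(V_{\rm out})$ contributes less than any power of $\lambda$.

Among the other terms, collect those with $|J|=j'$. The factors outside the cumulant add up to the Taylor expansion of $\E\Psi_{j'}(V)$ about $V_{\rm out}$, through order $3-j'$. Its remainder is again $O(\lambda^4)$. The decay of the cumulants lets us extend the integrals to all space, and so
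\[
\E[\xi\Phi]=\sum_{j=1}^3\int{\rm cum}\big(\xi,V(y_1),\dots,V(y_j)\big)\,\E\Psi_j(V)\,dy+O(\lambda^4).
\]

Now write each $\bR$ as $\bG+\tilde\bR$. Terms with one fluctuation have zero mean. By Lemma 2 and (b), terms with two or more fluctuations carry an extra factor $O(\lambda^2)$. For $j=2,3$ they can be dropped. For $j=1$, Lemma 2 gives
\begin{multline*}
\E\big[\tilde\bR(x,y)(\tilde\bR T)(y,x')\big]\\
=\lambda^2\!\int\! W(u-u')\,\bG(x-u)\bG(u-y)\bG(y-u')(\bG T)(u'-x')\,du\,du'+O(\lambda^3),
\end{multline*}
where the integral is $\prec1$. This produces the last term of $W_4$. The remaining kernels are $\prec1$ by (\ref{mean}).
\end{proof}

\subsection{The Green function}

Put $Y=\lambda\E[VR]$ and $Y'=\lambda\E[VX]$. The exact equations are
\begin{equation}
(z-k^2)G=1+Y,\qquad (z-k^2)K=k_1\bar G+Y'.\label{exact}
\end{equation}
By Lemma 3, $Y(x)\prec\lambda^2$ and $Y'(x)\prec1$. From now on, error terms in operator identities are pointwise bounds on kernels.

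Let $\Sigma_*=\lambda^2\Sigma_2+\lambda^3\Sigma_3$. It is radial, and $\int\omega^4|\Sigma_*|\,dx\prec\lambda^2$. Also $\int|\Sigma_4|\,dx\prec1$. For the crossed term this follows from $\int_{r>1}|G|^3dx\prec1$, a consequence of $G(x)\prec1/r$ and $\|G\|_2\prec\lambda^{-1}$.

Let $s_0$ be the value of $\Sigma_*(k)$ at $|k|=k_0$, and set $\zeta=z-s_0$ and $M=(\zeta-k^2)^{-1}$. The Fourier transform of $W$ is nonnegative, so $\im\Sigma_2\le0$. Hence $\im\zeta\ge\eta/2$, $\zeta-E\prec\lambda^2$ and $M(k)\prec D^{-2}(k)$. From (\ref{exact}),
\begin{equation}
G=M+M(\Sigma_*-s_0)G+\lambda^4\Sigma_4MG+Me,\qquad e=Y-(\Sigma_*+\lambda^4\Sigma_4)G.\label{dyson}
\end{equation}
Lemma 3 with $T=\lambda^2M$ and $T=\lambda^4M^2$ gives $Me=O(\lambda^3)$ and $M^2e=O(\lambda)$.

Multiply (\ref{dyson}) by $M$. The kernel of $M^2$ is bounded. The next two symbols have $L^1$ norms $\prec\lambda^2\av{D^{-4}}\prec1$ and $\prec\lambda^4\av{D^{-6}}\prec1$, because $\Sigma_*-s_0\prec\lambda^2|k^2-E|$. Thus $MG=O(1)$.

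Let $\Pi=(\Sigma_*-s_0)g$. The mean--value formula for the Helmholtz equation gives
\[
\Pi(x)=\int_{|y|>r}\Sigma_*(y)\big[g(y)j_0(k_0r)-g(x)j_0(k_0|y|)\big]dy .
\]
So this kernel has $L^1$ and $L^2$ norms $\prec\lambda^2$. Since $M(\Sigma_*-s_0)=\Pi-(\zeta-E)\Pi M$, equation (\ref{dyson}) becomes $G=M+\Pi G+O(\lambda^3)$.

The explicit kernel $M(x)=-e^{i\sqrt\zeta r}/4\pi r$ satisfies $M-g=O(\lambda^2)$ and $M=g-(\zeta-E)g^2+O(\lambda^4\omega)$. Consequently $G-g=O(\lambda^2)$, and hence $\int\omega^4|\Sigma_*-\lambda^2s|\,dx\prec\lambda^3$. Substituting these back, we find
\begin{equation}
G=g+(\lambda^2s-i\eta)g^2+O(\lambda^3\omega),\qquad a=a_0+\lambda^2a_2+\eta h+O(\lambda^3\omega).\label{Gexp}
\end{equation}
At $x=0$ we have $h=0$ and $a_2=-\im\int W(y)g(y)(g^2)(y)\,dy$. This proves (\ref{dos}).

\subsection{The current}

Time reversal gives $\E[R^*p_1R]=K$, and a shift of momentum gives $2\E[Rp_1R]=\partial_{k_1}G$. Therefore $P=K-\frac12\re\partial_{k_1}G$. The real parts of (\ref{exact}) then yield
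\begin{equation}
(E-k^2)P=\re Y'-\tfrac12\re\partial_{k_1}(Y-i\eta G)=\re Y'+O(\lambda^2\omega).\label{ode}
\end{equation}

In real space this is a radial equation of angular momentum one. Suppose that $u=(x_1/r)u(r)$ is $C^1$, that $\nabla u(0)=0$, and that $(E+\Delta)u=(x_1/r)v(r)$ with $v$ locally bounded. Variation of constants gives
\[
u(r)=k_0\int_0^r\big[y_1(k_0r)j_1(k_0t)-j_1(k_0r)y_1(k_0t)\big]v(t)\,t^2dt .
\]
The bounds $|j_1(t)|\le C\min(t,1/t)$ and $|y_1(t)|\le C(t^{-1}+t^{-2})$ imply
\begin{equation}
|u(r)|\le Cr\sup_{t\le r}|v(t)|.\label{volt}
\end{equation}

Let $\tau=\av{k_1P}/N_0=\sigma_\eta/n_0$. The kernel of $k_1a_0$ solves the homogeneous equation, and $P-\tau k_1a_0$ has zero gradient at the origin. By (\ref{ode}) and (\ref{volt}), $K-\tau k_1a_0=O(\omega)$ for $r\le1/\lambda$. Compare this with (\ref{mean}) at a fixed point where $(k_1a_0)(x)\ne0$. We obtain $\tau\prec\lambda^{-2}$, and then, for all $x$,
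\begin{equation}
\bG-\begin{pmatrix}g&\lambda^2\tau k_1a_0\\0&\bar g\end{pmatrix}=O\big(\min(\lambda^2\omega,\omega^{-1})\big).\label{lead}
\end{equation}

We now improve this by one iteration. The kernel $W(x)(k_1a_0)(x)$ has the symbol $-k_1(\im s+\gamma)$. Lemma 3 and (\ref{lead}) therefore give
\begin{align*}
\re Y'&=\lambda^2\tau k_1\big[a_0\re s-(\im s+\gamma)\re g\big]+O(\lambda)\\
&=\lambda^2\tau(E-k^2)k_1f+O(\lambda).
\end{align*}
Apply (\ref{volt}) to $P-\tau k_1[(1-\lambda^2\alpha)a_0+\lambda^2f]$, whose gradient at the origin vanishes by the definition of $\alpha$. Since $K-P=k_1h+O(\lambda^2\omega)$, the result is
\begin{equation}
K=k_1\big[\tau(1-\lambda^2\alpha)a_0+\tau\lambda^2f+h\big]+O(\lambda\omega^2).\label{Kexp}
\end{equation}

\subsection{The force balance}

It remains to find $\tau$. The imaginary part of the second equation in (\ref{exact}) is
\[
\eta P-\im Y'=k_1a-\tfrac12\eta\re\partial_{k_1}G .
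\]
Multiply by $k_1\theta(|k|)$, where $\theta$ is a smooth cutoff equal to $1$ near zero. Integrate, and then dilate $\theta$ to $1$.

The kernel of $\im Y'$ is $(\lambda/2i)\,\E[(V(x)-V(0))\tilde X(x,0)]$. So the left side tends to $\eta N_0\tau+\mathcal F$, where
\[
\mathcal F=\tfrac12\lambda\,\E[\partial V(0)\,\tilde X(0,0)].
\]
On the right we use isotropy, an integration by parts, and the identity $k^2a=Ea-\eta\re G+\im Y$. This gives
\[
\tfrac13\av{\theta(Ea+\im Y)}+\tfrac16\eta\av{(\theta+|k|\theta')\re G}.
\]
Since $\av{(\theta+|k|\theta')k^{-2}}=0$, we may replace $G$ by the integrable function $G+k^{-2}$. We obtain the exact relation
\[
\eta N_0\tau+\mathcal F=\tfrac13E\av a+\tfrac13\im Y(x=0)+\tfrac16\eta\re\av{G+k^{-2}} .
\]
The last term is $O(\lambda^4)$ by (\ref{Gexp}). Lemma 3 gives $Y=\lambda^2sg+O(\lambda^3)$, and $k^2a_2=Ea_2+\im(sg)$. Hence
\begin{equation}
\eta N_0\tau+\mathcal F=N_0+\lambda^2\av{k_1^2a_2}+O(\lambda^3).\label{bal}
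\end{equation}

By Lemma 3, $\mathcal F/N_0=\sum_{n=2}^4\lambda^{n-2}\Gamma_n[\bG]+O(\lambda^3)$, where $\Gamma_n[\bG]$ is (\ref{Gn}) with $\bG$ in place of $\bg$. For $n=3,4$ we substitute (\ref{lead}), which turns $\Gamma_n[\bG]$ into $\lambda^2\tau\Gamma_n$. The error is $O(\lambda^2)$ in the cumulant terms. In the crossed term it is
\[
\prec\int\omega^{-3}\min(\lambda^2\omega,\omega^{-1})\,d^3x\prec\lambda .
\]
For $n=2$ we use that $G(x)$ is even and $K(x)$ is odd, which gives
\[
N_0\Gamma_2[\bG]=i\lambda^2\int\partial W(x)\,a(x)K(x)\,dx .
\]
In the same way $\Gamma_2=\beta(a_0,a_0)$. Inserting (\ref{Gexp}) and (\ref{Kexp}),
\begin{multline*}
\mathcal F/N_0=\tau\Big\{\lambda^2\Gamma_2+\lambda^3\Gamma_3+\lambda^4\big[\Gamma_4+\beta(a_2,a_0)+\beta(a_0,f)-\alpha\Gamma_2\big]\\
+\eta\lambda^2\beta(h,a_0)\Big\}+\lambda^2\beta(a_0,h)+O(\lambda^3).
\end{multline*}
By Parseval's identity, $N_0\beta(a_0,h)=\av{k_1^2\gamma h}$. Thus (\ref{bal}) reads
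\[
\tau\,\big(\eta+\{\cdots\}\big)=1+\lambda^2\alpha+O(\lambda^3),
\]
where the braces are those of the previous equation. Solving for $1/\tau$ gives (\ref{main}), and the theorem is proved.\qed

\section{RESULTS AND DISCUSSION}

The resolution enters (\ref{main}) linearly, so one extrapolation removes it. For $\lambda^{2+\kappa}\le\eta\le\lambda^2/2$,
\[
\frac2{\sigma_\eta}-\frac1{\sigma_{2\eta}}=\frac{\lambda^2\Gamma_2+\lambda^3\Gamma_3+\lambda^4(\Gamma_4+\Gamma_s)}{n_0}+O(\lambda^{5-c\kappa}).
\]

For a pure metal, Fourier transformation of (\ref{Gn}) gives Ziman's term,
\[
\Gamma_2=\frac{\rho}{16\pi k_0^3}\int_0^{2k_0}q^3w^2(q)S(q)\,dq,
\]
and the triplet term
\[
\Gamma_3=\frac{\rho k_0}{2\pi}\Big[(1-\cos\vartheta)\,w(q_1)\;{\rm P}\!\!\int\!\frac{d^3p}{(2\pi)^3}\frac{w(q_2)w(q_3)S_3(q_1,q_2,q_3)}{E-p^2}\Big]_{\rm av}.
\]
Here $q_1=k-k'$, $q_2=k'-p$, $q_3=p-k$, and $S_3$ is the connected triplet structure factor. The average is over $|k|=|k'|=k_0$, and $\vartheta$ is the scattering angle. Terms of this form are familiar from formal work \cite{old}, as is the second--order term in (\ref{dos}) \cite{Ed}. For them our contribution is the error bound.

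We next compare with the RPE. Any theory built from $w^2S$ alone gives the same answer for $w$ and $-w$, whereas $\Gamma_3$ changes sign. By the theorem, such a theory misses $n_0/\sigma_\eta$ by at least $\lambda^3|\Gamma_3|-O(\lambda^{5-c\kappa})$ for one of the two signs. When $\Gamma_2,\Gamma_3\ne0$, this is a relative error of first order in $\lambda$. The relative error of (\ref{main}) is $O(\lambda^{3-c\kappa})$.

The only correction to the Ziman term in (\ref{main}) that comes from the RPE self--energy, apart from the resolution term, is $\lambda^4\Gamma_s$. The closeness of the RPE and Ziman resistivities in \cite{GGG} (16.3 and 15.8 $\mu\Omega$cm for Na, against a measured 9.6) therefore gives no information on $\Gamma_3$ or $\Gamma_4$. It does not show that the remaining discrepancy is due to the pseudopotential.

The last term of $W_4$ contributes an interference correction $\Gamma_\times$ to $\Gamma_4$. It needs only $w^2S$ and has the same order as $\Gamma_s$, but it is absent from the RPE. As a check, which is not part of the proof, take $W$ to be a delta function. Then $\Gamma_2=k_0/4\pi$ and $\ell=4\pi/\lambda^2$, and an integration by parts in (\ref{Gn}) gives
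\[
\Gamma_\times=\frac1{16\pi^2}\int_0^\infty\big[j_0^2(t)(2\cos2t+1)-j_1^2(t)(2\cos2t-1)\big]dt=\frac1{24\pi}.
\]
We used $\int_0^\infty j_n^2\,dt=\pi/(4n+2)$ and $\int_0^\infty j_n^2\cos2t\,dt=0$. The relative change of the conductivity is $-2\pi/(3k_0\ell)$, in agreement with the diagrammatic result for point scatterers \cite{KB}.

Finally, the thermopower at temperature $\Theta$ is $-L_1/(|e|\Theta L_0)$, where
\[
L_j=\int(E-\mu)^j\,(-f_{FD}'(E))\,\sigma_\eta(E)\,dE
\]
and $f_{FD}$ is the Fermi function. Fix $\mu$ in the interior of $I$, and suppose that $\Gamma_2>0$ on $I$ and $k_B\Theta\le\lambda^\kappa$. For all real $E$, the conductivity is bounded by a polynomial in $|E|$ and $1/\lambda$. Energies outside $I$ therefore contribute less than any power of $\lambda$. On $I$, formula (\ref{main}) has relative error $O(\lambda^{3-c\kappa})$. Using it in $L_0$ and $L_1$, restricted to $I$, gives the exact thermopower at resolution $\eta$ to within $(k_B/|e|)\,O(\lambda^{3-c\kappa})$.

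\section{CONCLUSIONS}

Under (H1)--(H3), the resistivity of a weakly scattering liquid is given through fourth order by (\ref{Gn})--(\ref{main}), with a proved remainder. The second--order RPE contains $\Gamma_2$ and $\Gamma_s$. The triplet, quadruplet and interference terms that it omits can be added without violating the GOT, and no other term contributes at this accuracy.

The result is asymptotic and holds at fixed energy. We have not estimated the constant in the remainder or evaluated the coefficients for a particular metal. The resolution stays above $\lambda^{2+\kappa}$, so the limit $\eta\to0$ at fixed $\lambda$ is not covered. Hypotheses (H2) and (H3) are known for hard spheres in a range of activities, but remain assumptions for a metal near melting. Non--local pseudopotentials are not treated, and the signs of the thermopower of Li and Cs are left open.

\end{document}
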